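\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Can}{\mathcal{C}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\sloppy

\title{Gabor windows with a prescribed frame set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every compact subset $K$ of the region $\frac34<\alpha\beta<1$ there is a Schwartz function $g$ such that the Gabor system
$$\mathcal{G}(g;\alpha,\beta)=\{e^{2\pi i\beta mx}g(x-\alpha n)\}_{m,n\in\Z}$$
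is a frame if and only if $\alpha\beta<1$ and $(\alpha,\beta)\notin K$. More generally, $K$ can be any compact subset of $\alpha\beta<1$ which avoids an explicit countable family of hyperbolas; then the frame property fails exactly for the lattices from $K$ and their rectangular sublattices. On compact sets avoiding these hyperbolas we obtain a complete description of all possible frame sets of smooth compactly supported windows.
\end{abstract}

\maketitle

\section{Introduction}

Let $g\in L^2(\R)$ and $\alpha,\beta>0$. The Gabor system $\mathcal{G}(g;\alpha,\beta)$ consists of the functions $g_{m,n}(x)=e^{2\pi i\beta mx}g(x-\alpha n)$, $m,n\in\Z$. It is a frame if for some $A,B>0$
$$A\|f\|_2^2\le\sum_{m,n\in\Z}|(f,g_{m,n})|^2\le B\|f\|_2^2,\qquad f\in L^2(\R).$$
The set $\F(g)$ of all pairs $(\alpha,\beta)$ for which this happens is the frame set of $g$. If $g$ is a Schwartz function, or more generally belongs to the Feichtinger algebra $S_0$, then $\F(g)$ obeys three general rules. By the density and Balian--Low theorems it is contained in
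$$\Pi=\{(\alpha,\beta):\alpha,\beta>0,\ \alpha\beta<1\}.$$
It is open, by a theorem of Feichtinger and Kaiblinger \cite{FK}. Finally, passing to a sublattice cannot create a frame, so if $\F(g)$ misses a set $K$ then it also misses
$$K^*=\{(m\alpha,n\beta):(\alpha,\beta)\in K,\ m,n\in\N\}.$$
We refer to \cite{Myst} for a survey of the problem of understanding the shape of $\F(g)$.

For the smooth windows studied so far this shape is much more rigid than the three rules suggest. We have $\F(g)=\Pi$ for the Gaussian \cite{L,SW} and for all continuous integrable totally positive functions \cite{TP}. For the first Hermite function one has to remove the hyperbolas $\alpha\beta=\frac{n}{n+1}$ \cite{LN,FP}, and for any polynomial multiple of the Gaussian all failures in $\Pi$ have $\alpha\beta\in\Q$ \cite{Lem}. Belov and Kulikov \cite{BK} proved that a wide class of functions supported on an interval, including random ones, give a frame whenever $\alpha\beta<1$ is irrational and $\alpha$ is less than the length of the interval. Intricate frame sets are known for two discontinuous windows \cite{DS,DZ}. Further obstructions have been found along arcs of rational hyperbolas for B-splines \cite{LemN,Lem2}, along countably many curves for sign-changing windows \cite{CKK}, and at particular lattices for specially constructed windows \cite{BKL,UZ}.

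We consider the inverse problem of finding a window with a given frame set, and show that there is no hidden rigidity. We call a point $(\alpha,\beta)\in\Pi$ \emph{exceptional} if
\begin{equation}\label{exc}
\frac1{\alpha\beta}=N-\frac ka\quad\text{for some integers } N\ge2,\ a\ge2,\ 0\le k\le N.
\end{equation}
Since $N-\frac ka\ge\frac N2$, these numbers form a closed set of rationals which accumulates only at integers. None of them lies in $(1,\frac43)$.

\begin{theorem}\label{main}
Let $K\subset\Pi$ be a compact set without exceptional points. Then there exists a Schwartz function $g:\R\to\Cm$ such that
$$\F(g)=\Pi\setminus K^*.$$
In particular, for every compact set $K\subset\{(\alpha,\beta)\in\Pi:\alpha\beta>\frac34\}$ there exists a Schwartz function with $\F(g)=\Pi\setminus K$.
\end{theorem}

Thus a Schwartz window can fail at exactly one point of $\Pi$, say $(1,1/\sqrt2)$, or exactly on a small closed disc. Taking for $K$ a circle we get a disconnected frame set, and a Sierpi\'nski carpet gives infinitely many components. If $K$ has positive area and $\alpha\beta$ is irrational on $K$, we get a window which generates a frame for \emph{every} rational $\alpha\beta<1$ and fails on a set of positive measure. This reverses the roles which rational and irrational densities play in \cite{BK,FP,Lem}. We are not aware of earlier Schwartz windows with any of these properties.

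On a compact set of parameters the window can be taken compactly supported. This gives a converse to the three rules above.

\begin{theorem}\label{char}
Let $\Omega\subset\Pi$ be a compact set without exceptional points and let $U\subset\Omega$. The following are equivalent.
\begin{enumerate}
\item[(i)] $U=\F(g)\cap\Omega$ for some $g\in S_0$.
\item[(ii)] $U=\F(g)\cap\Omega$ for some $g\in C_c^\infty(\R)$.
\item[(iii)] $U$ is open in $\Omega$, and it contains every $(\alpha,\beta)\in\Omega$ such that $(m\alpha,n\beta)\in U$ for some $m,n\in\N$.
\end{enumerate}
\end{theorem}

If, as in \cite{BK}, only irrational densities are of interest, then the window can be chosen non-negative and fewer hyperbolas have to be excluded.

\begin{theorem}\label{pos}
Let $K,\Omega\subset\Pi$ be compact sets and assume that $\frac1{\alpha\beta}\notin\N$ for all $(\alpha,\beta)\in K$. Then there exists a non-negative $g\in C_c^\infty(\R)$ such that for $(\alpha,\beta)\in\Omega$ with $\alpha\beta\notin\Q$ the system $\mathcal{G}(g;\alpha,\beta)$ is a frame if and only if $(\alpha,\beta)\notin K^*$.
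\end{theorem}

\begin{remark}
Theorem \ref{main} is false for sets $K$ which are merely closed in $\Pi$. We do not know whether the exceptional points have to be excluded, but our construction does break down there. Both issues are discussed in Section \ref{end}.
\end{remark}

\subsection{Strategy of the proof}
Throughout the paper $h=1/\beta$. We work with the Ron--Shen matrices
$$G(x)=\{g(x+\alpha n-hm)\}_{n,m\in\Z}$$
and use the following known facts.

\begin{theorem}\label{known}
\leavevmode
\begin{enumerate}
\item[(i)] For $g\in S_0$ the system $\mathcal{G}(g;\alpha,\beta)$ fails to be a frame if and only if $G(x)c=0$ for some $x\in\R$ and some non-zero $c\in\ell^\infty(\Z)$.
\item[(ii)] If $g\in C_c^\infty(\R)$ and $\alpha\beta=\frac pq$ with coprime $p,q$, then in {\rm(i)} one can require that $c_{m+p}=zc_m$ for all $m$, where $|z|=1$.
\item[(iii)] The set of triples $(g,\alpha,\beta)$ which give a frame is open in $S_0\times(0,\infty)^2$.
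\end{enumerate}
\end{theorem}

Part (i) is due to Gr\"ochenig, Romero and St\"ockler \cite[Theorems 2.1 and 3.3]{GRS}; see \cite[Section 2]{Lem} for this formulation. Part (iii) is from \cite{FK}. Part (ii) is the Zibulski--Zeevi criterion \cite{ZZ}. Indeed, on the sequences with $c_{m+p}=zc_m$ the operator $G(x)$ acts as a $q\times p$ matrix which is continuous in $(x,z)$. If all these matrices are injective, then by compactness and Parseval's identity the operators $G(x)$ are uniformly bounded below on $\ell^2(\Z)$, and we have a frame by \cite{RS}.

The proof has three ingredients.
\begin{enumerate}
\item To destroy the frame property at one point $(\alpha,\beta)$ it suffices to make two adjacent columns of one matrix $G(x)$ equal, that is, to require $g(t)=g(t-h)$ for $t\in x+\alpha\Z$. We impose such a linear condition for every point of $K$.
\item These uncountably many conditions must not interact. We parametrize $K$ by the Cantor set and choose $x$ as a generic continuous function of the parameter. Then different progressions are rationally independent, and any given Ron--Shen matrix sees at most three of the conditions. The method goes back to Mycielski's construction of independent sets \cite{Myc} and K\"orner's construction of Besicovitch sets \cite{Kor}.
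\item A generic solution of our conditions gives a frame everywhere outside $K^*$. We regard $G(x)c=0$ as a linear system for $g$, and show that its real rank exceeds the number of real parameters in $(x,\alpha,\beta,c)$.
\end{enumerate}

The idea of treating the entries of $G(x)$ as independent variables for a compactly supported $g$ comes from \cite{BK}. There it is applied to determinants of square submatrices, and the general position argument is limited to irrational $\alpha\beta$. We keep all the rows. For $\alpha\beta=\frac pq$ there is then at least one spare complex equation, and this is just enough.

\section{Independent progressions and the space of windows}\label{space}

We say that a property is generic in a complete metric space if it holds outside a meagre set. Fix a compact set $K\subset\Pi$ on which $\frac1{\alpha\beta}\notin\N$. Let $\Can$ be the Cantor set and let $e\mapsto(\alpha_e,1/h_e)$ be a continuous map of $\Can$ onto $K$ (if $K$ is empty, take $\Can=\varnothing$). Put $\rho_e=h_e/\alpha_e$, so that $\rho_e>1$ and $\rho_e\notin\Z$.

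\begin{lemma}\label{indep}
There is a continuous function $e\mapsto x_e\in\R$ such that the sets $P_e=x_e+\Q\alpha_e+\Q h_e$ have the following property: if $e_1,\ldots,e_r$ are distinct and $t_j\in P_{e_j}$, then $t_1,\ldots,t_r$ are linearly independent over $\Q$.
\end{lemma}

\begin{proof}
Fix disjoint clopen sets $\Can_1,\ldots,\Can_r\subset\Can$, non-zero integers $k_j$ and rationals $\lambda_j,\mu_j$. Consider the continuous functions for which
\begin{equation}\label{rel}
\sum_{j=1}^rk_j(x_{e_j}+\lambda_j\alpha_{e_j}+\mu_jh_{e_j})\ne0\quad\text{for all }e_1\in\Can_1,\ldots,e_r\in\Can_r.
\end{equation}
By compactness they form an open set in the uniform norm. This set is also dense. Indeed, by an arbitrarily small change of $x_e$ on each $\Can_j$ we can make $x_e+\lambda_j\alpha_e+\mu_jh_e$ locally constant on $\Can_j$. The sum in \eqref{rel} then takes finitely many values, and it remains to add a suitable small constant to $x_e$ on $\Can_1$.

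There are countably many conditions \eqref{rel}, so by Baire's theorem some function satisfies all of them. A rational dependence between $t_1,\ldots,t_r$, with the zero terms discarded, would violate one of these conditions.
\end{proof}

We fix such a function and put
$$A_e=x_e+\alpha_e\Z,\qquad B_e=A_e-h_e,\qquad S_e=A_e\cup B_e,\qquad S=\bigcup_{e\in\Can}S_e.$$
The sets $P_e$ are pairwise disjoint, so $S\cap P_e=S_e$. Also $A_e\cap B_e=\varnothing$ because $\rho_e\notin\Z$.

\begin{lemma}\label{arith}
\leavevmode
\begin{enumerate}
\item[(i)] A set of the form $x+\alpha\Z+h\Z$ meets at most three of the sets $S_e$.
\item[(ii)] If $t,t+d,t+2d\in S$, then these points lie in the same $S_e$. If in addition $2\rho_e\notin\Z$, then $d\in\alpha_e\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): This set lies in a vector space of dimension at most three over $\Q$.

(ii): The three points are linearly dependent over $\Q$, so two of them lie in the same $P_e$. Since $P_e$ is an affine space over $\Q$, it contains the third one too. If $d\notin\alpha_e\Z$, then the points alternate between $A_e$ and $B_e$. Hence $d\equiv\pm h_e$ and $2d\equiv0$ modulo $\alpha_e$, which gives $2\rho_e\in\Z$.
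\end{proof}

By a \emph{cell} we mean either a pair $\{t,t-h_e\}$ with $e\in\Can$, $t\in A_e$, or a single point of $\R\setminus S$. The cells form a partition of $\R$. If a Schwartz function $g$ is constant on each cell, then for the parameters $(\alpha_e,1/h_e)$ the columns $m=0$ and $m=1$ of $G(x_e)$ coincide. By Theorem \ref{known}(i) the frame set of $g$ misses $K$, and therefore
\begin{equation}\label{easy}
\F(g)\subset\Pi\setminus K^*.
\end{equation}

Let $X_L$ be the space of all smooth functions $g:\R\to\Cm$ which vanish outside $[-L,L]$ and are constant on each cell. It is a Fr\'echet space with the $C^\infty$ topology. Let $X_L^+$ be the closed cone of its non-negative elements. The next lemma shows that the values on different cells are unrelated.

\begin{lemma}\label{interp}
For every cell $\sigma\subset(-L,L)$ and every finite set $F\subset\R$ there is $\phi\in X_L^+$ which equals $1$ on $\sigma$ and $0$ on $F\setminus\sigma$.
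\end{lemma}

\begin{proof}
The map $(e,n,\varepsilon)\mapsto x_e+n\alpha_e-\varepsilon h_e$ from $\Can\times\Z\times\{0,1\}$ to $\R$ is continuous and injective. It is proper because $\alpha_e$ is bounded away from zero. So $S$ is closed and the map is a homeomorphism onto $S$. If $\sigma$ is a point outside $S$, a narrow bump function does the job.

Otherwise $\sigma$ is the image of $\{e\}\times\{n\}\times\{0,1\}$. Let $T$ be the image of $V\times\{n\}\times\{0,1\}$, where $V$ is a clopen neighbourhood of $e$. Then $T$ is a compact union of cells and $S\setminus T$ is closed. If $V$ is small, then $T$ lies in $(-L,L)$ and misses $F\setminus\sigma$. Take a smooth $\phi\ge0$ supported in $(-L,L)$ which equals $1$ on $T$ and vanishes on $(S\setminus T)\cup(F\setminus\sigma)$.
\end{proof}

We will also need a version of the standard transversality argument.

\begin{lemma}\label{trans}
Let $Y$ be $X_L$ or $X_L^+$, and let $\Theta$ be a smooth manifold of dimension $d$. Let $\ell^\theta:X_L\to\R^k$, $\theta\in\Theta$, be real linear maps such that $\ell^\theta(g)$ is jointly continuous in $(\theta,g)$ and smooth in $\theta$. Then a generic $g\in Y$ satisfies $\ell^\theta(g)\ne0$ for all $\theta$ for which the real span of $\ell^\theta(Y)$ has dimension greater than $d$.
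\end{lemma}

\begin{proof}
Let $\theta_0$ be such a point. Choose $\phi_0,\ldots,\phi_d\in Y$ and a linear map $\pi:\R^k\to\R^{d+1}$ so that the matrix $M_\theta$ with columns $\pi\ell^\theta(\phi_j)$ is invertible at $\theta_0$. It remains invertible on a compact neighbourhood $W$ of $\theta_0$. Countably many such neighbourhoods cover all the points in question. So it is enough to show that the closed set
$$Z=\{g\in Y:\pi\ell^\theta(g)=0\text{ for some }\theta\in W\}$$
has empty interior in $Y$. Let $g\in Y$ and $v\in(0,\infty)^{d+1}$. The function $g+\sum v_j\phi_j$ lies in $Y$, and it lies in $Z$ only if $v=-M_\theta^{-1}\pi\ell^\theta(g)$ for some $\theta\in W$. A smooth image of a $d$-dimensional manifold has measure zero in $\R^{d+1}$, so there are arbitrarily small $v$ which are not of this form.
\end{proof}

\section{Rank estimates and irrational densities}\label{irr}

Fix a compact set $\Omega\subset\Pi$. Choose $\tau,H,\eta>0$ such that $\alpha\ge\tau$, $h\le H$ and $h/\alpha\ge1+\eta$ on $K\cup\Omega$. Put
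$$\kappa=6\Big(\frac H\tau+1\Big),\qquad s_0=\Big\lceil\frac{\kappa+3}{\eta}\Big\rceil,\qquad q_0=6(s_0+3),\qquad J=[-2q_0H,2q_0H].$$
In this section and the next one $L$ is any number greater than $(2q_0+1)H$. Then every cell which meets $J$ lies in $(-L,L)$.

Let $(\alpha,\beta)\in\Omega\setminus K^*$, $x\in\R$, and let $c$ be a non-zero sequence. If $\alpha\beta=\frac pq$ with coprime $p,q$, we assume that $c_{m+p}=zc_m$ with $|z|=1$. We call the sets $x+\alpha n+h\Z$ \emph{rows} and the sets $x-hm+\alpha\Z$ \emph{columns}. Here $n,m\in\Z$ in the irrational case, while $0\le n<q$ and $0\le m<p$ in the rational case. In both cases the rows form a partition of
$$\Gamma=x+\alpha\Z+h\Z,$$
and so do the columns. A column with $c_m\ne0$ and all its points are called \emph{active}. The equation $G(x)c=0$ means that the functionals
$$\ell_n(g)=\sum_{m\in\Z}c_mg(x+\alpha n-hm)$$
vanish. Note that $\ell_n$ involves exactly the active points of the $n$-th row.

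To each cell $\sigma$ which meets $J$ we assign the vector $v_\sigma=(\ell_n(\chi_\sigma))_n$. It has at most two non-zero coordinates. For a finite set $R$ of rows, let $\rank R$ be the dimension of the complex span of the restrictions of these vectors to $R$. By Lemma \ref{interp}, each such restriction equals $(\ell_n(\phi))_{n\in R}$ for some $\phi\in X_L^+$.

We call a row \emph{free} if it contains an active point of $J\setminus S$. We call it \emph{live} if the corresponding coordinate of some $v_\sigma$ is non-zero. We will repeatedly use three observations.
\begin{enumerate}
\item[(a)] $\rank R$ is at least the number of free rows in $R$. Indeed, each free row provides a non-zero multiple of the corresponding basis vector.
\item[(b)] $\rank R$ is at least half the number of live rows in $R$. Indeed, choose a basis of the span among the restrictions of the vectors $v_\sigma$. The supports of its elements cover all live rows in $R$.
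\item[(c)] A row with an active point $t\in J$ is live unless $t\in S_e$ and $h_e\in h\Z$ for some $e$. Indeed, in all other cases $t$ is the only point of its cell in this row.
\end{enumerate}

The first part of the next lemma is useful when there are many active columns, and the second when there are few.

\begin{lemma}\label{count}
\leavevmode
\begin{enumerate}
\item[(i)] For any $s$ active columns, at least $(1+\eta)s-\kappa$ rows contain a point of $[0,2H]\setminus S$ from one of these columns. All such rows are free.
\item[(ii)] Assume either that $\alpha\beta\notin\Q$, or that $q\ge q_0$ and $2\rho_e\notin\Z$ for all $e$. Then there are at least $2(s_0+3)$ live rows.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The average over $y\in[0,\alpha)$ of the number of points of one column in $[y,y+h)$ is $h/\alpha$. Hence for some $y$ this interval contains at least $(1+\eta)s$ points of the given columns. They lie in different rows. By Lemma \ref{arith}(i), at most $\kappa$ of them belong to $S$.

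(ii): Take $q_0$ consecutive points of an active column inside $J$. They lie in different rows. Split them into $2(s_0+3)$ triples of consecutive points. We claim that each triple meets a live row.

Suppose that some triple does not. By (c) and Lemma \ref{arith}(ii), it lies in one set $S_e$, and $h_e\in h\Z$. We also have $2\rho_e\notin\Z$. In the rational case this is assumed. In the irrational case $\rho_e$ cannot be rational, since then $\alpha$, a difference of two points of $S_e$, would be a rational multiple of $h_e$ and hence of $h$. So Lemma \ref{arith}(ii) gives $\alpha\in\alpha_e\Z$. Together with $h_e\in h\Z$ this means that $(\alpha,\beta)\in K^*$, a contradiction.
\end{proof}

\begin{theorem}\label{irrthm}
For a generic $g\in X_L$, and also for a generic $g\in X_L^+$, the set $\F(g)$ contains all $(\alpha,\beta)\in\Omega\setminus K^*$ with $\alpha\beta\notin\Q$.
\end{theorem}

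\begin{proof}
Suppose that $g\in X_L$ does not give a frame at such a point. By Theorem \ref{known}(i) we have $G(x)c=0$ for some $x$ and some $c\ne0$. If $g$ is real, we can take $c$ real. We claim that there are a non-empty finite set $\Sigma\subset\supp c$ and a finite set $R$ of rows such that
\begin{equation}\label{surplus}
\rank R\ge|\Sigma|+3
\end{equation}
and all active points of these rows in $[-L,L]$ lie in columns from $\Sigma$.

If $\supp c$ is finite, take $\Sigma=\supp c$. For $|\Sigma|\ge s_0$ the claim follows from Lemma \ref{count}(i) and (a). For $|\Sigma|<s_0$ it follows from Lemma \ref{count}(ii) and (b).

If $\supp c$ is infinite, put $\Sigma_M=\supp c\cap[-M,M]$. Let $R$ be the set of rows which Lemma \ref{count}(i) gives for the columns from $\Sigma_M$. The points of these rows in $[-L,L]$ lie in columns with $|m|\le M+M_0$, where $M_0=\lceil(L+2H)/h\rceil$. So we take $\Sigma=\Sigma_{M+M_0}$. Then $|\Sigma|\le|\Sigma_M|+2M_0$ and $\rank R\ge(1+\eta)|\Sigma_M|-\kappa$, which gives \eqref{surplus} for large $M$. The claim is proved.

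Normalize $c$ by $c_{\min\Sigma}=1$ and consider the maps
$$\ell^\theta(\phi)=\Big(\sum_{m\in\Sigma}c_m\phi(x+\alpha n-hm)\Big)_{n\in R},\qquad\theta=\big(x,\alpha,h,(c_m)_{m\in\Sigma}\big).$$
At the parameter found above, $\ell^\theta$ coincides with $(\ell_n)_{n\in R}$ on $X_L$, so $\ell^\theta(g)=0$. With complex coefficients $\theta$ ranges over a manifold of dimension $2|\Sigma|+1$, while by \eqref{surplus} the real dimension of $\ell^\theta(X_L)$ at our parameter is at least $2|\Sigma|+6$. With real coefficients the manifold has dimension $|\Sigma|+2$, while the real span of $\ell^\theta(X_L^+)$ has dimension at least $|\Sigma|+3$. In both cases $g$ belongs to the meagre set which Lemma \ref{trans} associates with the pair $(\Sigma,R)$. There are only countably many such pairs.
\end{proof}

\section{Rational densities}\label{rat}

In this section $K$ has no exceptional points. Taking $a=2$ and $a=3$ in \eqref{exc}, we see that
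\begin{equation}\label{23}
\rho_e,\ 2\rho_e,\ 3\rho_e\notin\Z\quad\text{for all }e\in\Can.
\end{equation}
We keep the notation of Section \ref{irr}, with $\alpha\beta=\frac pq$ and $c_{m+p}=zc_m$. The integers $w$ for which the shifted sequence $(c_{m+w})_m$ is a multiple of $c$ form a group $r\Z$, where $r\ge1$ divides $p$. Let $s$ be the number of non-zero terms among $c_0,\ldots,c_{r-1}$. There are $sp/r\ge s$ active columns.

The new difficulty is that a positive proportion of $\Gamma$ can lie in $S$, so that many of the $q$ equations can be dependent. This is where the exceptional points appear.

\begin{lemma}\label{ratrank}
The rank of the set of all $q$ rows is at least $s+1$.
\end{lemma}

\begin{proof}
For $q\ge q_0$ this follows from Lemma \ref{count}: we use part (i) if $s\ge s_0$ and part (ii) otherwise. So let $q<q_0$. Put $\gamma=\alpha/p=h/q$ and $D=pq\gamma$. Then $\Gamma=x+\gamma\Z$ and $D\le q_0H$. Each row meets each column in a coset of $D\Z$, and three consecutive points of this coset lie in $J$.

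Since $s\le p<q$, we are done if all rows are free. So we fix a row which is not free. It contains three points $t,t+D,t+2D$ of $S$. By Lemma \ref{arith}(ii) and \eqref{23}, we have $t\in S_e$ and $D\in\alpha_e\Z$ for some $e$. Hence $\Gamma\subset P_e$ and $\Gamma\cap S=\Gamma\cap S_e$.

If no two-point cell is contained in $\Gamma$, then every active point of $J$ provides a non-zero multiple of a basis vector, and the rank is $q$. So assume that $t_0\in A_e$ and $t_0-h_e$ both lie in $\Gamma$. Define positive integers $u,a,d$ by
$$h_e=u\gamma,\qquad\gamma\Z\cap\alpha_e\Z=a\gamma\Z,\qquad a\gamma=d\alpha_e.$$
Then $\rho_e=du/a$ and $a\mid pq$. Write $a=a_1a_2$ with $a_1\mid p$ and $a_2\mid q$.

We identify the point $t_0+k\gamma$ with the integer $k$. The rows become the residue classes modulo $q$, and the columns become the residue classes modulo $p$. The sets $\Gamma\cap A_e$ and $\Gamma\cap B_e$ become the classes $0$ and $-u$ modulo $a$.

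\smallskip
\emph{Case 1: $a_2\mid u$.} Then $a_1\rho_e\in\Z$, so $a_1\ge4$ by \eqref{23}. Every active column meets our non-free row at a point of $S$, and is therefore congruent to $0$ or $-u$ modulo $a_1$. Thus
$$s\le\frac{2p}{a_1}\le\frac p2<\frac q2,$$
and it is enough to show that the rank is at least $q/2$.

All points of $\Gamma\cap S$ are divisible by $a_2$. So if $a_2\ge2$, at least $q/2$ rows miss $S$ and are free. If $a_2=1$, then $a\mid p$, that is, $\alpha\in\alpha_e\Z$. Since $(\alpha,\beta)\notin K^*$, we have $h_e\notin h\Z$. By (c) all rows are live, and we apply (b).

\smallskip
\emph{Case 2: $a_2\nmid u$.} Then $a_2\ge2$ and no row meets both $A_e$ and $B_e$. The rows which are not congruent to $-u$ modulo $a_2$ miss $B_e$, so their union contains at most one point of each cell. The restrictions of the vectors $v_\sigma$ to these rows therefore include non-zero multiples of all basis vectors. Hence the rank is at least
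\begin{equation}\label{lower}
q-\frac q{a_2}\ge\frac q2.
\end{equation}
This suffices if $s\le p/2$. Assume that $s>p/2$; then $r=p$. The active points of our non-free row in $J$ lie all in $A_e$ or all in $B_e$, so $s\le p/a_1$. Therefore $a_1=1$, and $a=a_2$ divides $q$.

Now each row is contained in $A_e$, is contained in $B_e$, or misses $S$ and is free. The rows of the first two kinds come in couples: a row $n$ inside $A_e$ and its translate by $-h_e$, a row $n'$ inside $B_e$. For such a couple $x+\alpha n-h_e=x+\alpha n'-hw$ with $w\in\Z$, that is,
\begin{equation}\label{uw}
u=p(n-n')+qw.
\end{equation}
The cell of the point $x+\alpha n-hm\in J$ gives the vector with coordinates $(c_m,c_{m+w})$ at the places $n,n'$ and zeros elsewhere. Here $m$ takes at least $p$ consecutive values. If these vectors span $\Cm^2$ for every couple, then the rank is $q$.

Otherwise, for some couple the vectors $(c_m,c_{m+w})$ lie on one complex line for $p$ consecutive values of $m$, and hence for all $m$. Then $(c_{m+w})_m$ is a multiple of $c$, so $p=r$ divides $w$. By \eqref{uw}, $p\mid u$. Write $u=bp$ and $q=ja$. We get
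$$\rho_e=\frac{dbp}{a}=N-\frac ka,\qquad\text{where }N=dbj,\quad k=db(q-p).$$
Here $a\ge2$, $k>0$ and $N>\rho_e>1$. Since $K$ has no exceptional points, $k>N$. This means that $q-p>j=q/a$. So the left-hand side of \eqref{lower} is greater than $p$, and hence greater than $s$.
\end{proof}

\begin{theorem}\label{compact}
For a generic $g\in X_L$ we have $\F(g)\cap\Omega=\Omega\setminus K^*$.
\end{theorem}

\begin{proof}
By \eqref{easy} and Theorem \ref{irrthm}, it remains to show that the functions $g\in X_L$ which fail at some point of $\Omega\setminus K^*$ with $\alpha\beta=\frac pq$ form a meagre set. For such a function take $x$ and $c$ from Theorem \ref{known}(ii), and define $r$ and $s$ as above. Then $c_{m+r}=\zeta c_m$ with $|\zeta|=1$. Let $\Sigma=\supp c\cap[0,r-1]$ and normalize $c$ by $c_{\min\Sigma}=1$.

For fixed $p,q,r,\Sigma$ we have $h=q\alpha/p$, and the map $\ell^\theta=(\ell_0,\ldots,\ell_{q-1})$ is determined by
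$$\theta=\big(x,\alpha,\zeta,(c_m)_{m\in\Sigma}\big).$$
This parameter ranges over a manifold of dimension $3+2(s-1)=2s+1$. The sums defining $\ell^\theta$ on $X_L$ are locally finite, so the regularity assumptions of Lemma \ref{trans} hold. At our parameter $\ell^\theta(g)=0$, and by Lemma \ref{ratrank} the real dimension of $\ell^\theta(X_L)$ is at least $2s+2$. So $g$ belongs to the meagre set given by Lemma \ref{trans}. There are countably many choices of $p,q,r,\Sigma$.
\end{proof}

\section{Proofs of the main theorems and the role of the assumptions}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be the closure in the Schwartz space of the increasing union $\bigcup_LX_L$. Its elements are constant on each cell, so they satisfy \eqref{easy}. The set $K^*$ is a locally finite union of compact sets. Hence $\Pi\setminus K^*$ is open, and we can write it as a union of compact sets $\Omega_j$, $j\in\N$. Put
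$$O_j=\{g\in X:\Omega_j\subset\F(g)\}.$$
The Schwartz space embeds continuously into $S_0$, so $O_j$ is open by Theorem \ref{known}(iii) and the compactness of $\Omega_j$. By Theorem \ref{compact}, $O_j\cap X_L$ is dense in $X_L$ for all large $L$. Hence $O_j$ is dense in $X$. By Baire's theorem there is $g\in\bigcap_jO_j$, and for this function $\F(g)=\Pi\setminus K^*$.

If $\alpha\beta>\frac34$ on $K$, then $K$ has no exceptional points and $K^*\cap\Pi=K$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Clearly (ii) implies (i), and (i) implies (iii) by the rules recalled in the introduction. If (iii) holds, then $K=\Omega\setminus U$ is compact, has no exceptional points, and satisfies $K^*\cap\Omega=K$. Theorem \ref{compact} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
The cone $X_L^+$ is a complete metric space. By \eqref{easy} and Theorem \ref{irrthm}, its generic element has the required property.
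\end{proof}

We finish with two comments on the assumptions of Theorem \ref{main}. First, compactness cannot be replaced by closedness. Let $K=\{(1,\beta_j):j\in\N\}$, where the numbers $\beta_j\in(0,1)$ are irrational and tend to zero. Suppose that a Schwartz function $g$ fails on $K$. If $\sum_n|g(x-n)|^2$ had no zeros, then by Walnut's theorem \cite[Theorem 6.5.1]{Gro} we would have $(1,\beta)\in\F(g)$ for all small $\beta$. So $g$ vanishes on a translate of $\Z$, and $\F(g)$ misses the whole line $\alpha=1$. But $K^*$ is countable.

Second, at exceptional points our conditions on $g$ can create additional failures. If $\rho_e$ is an integer, they make $g$ periodic along $A_e$. Then $g$ vanishes on $A_e$, and the whole line $\alpha=\alpha_e$ is lost. For a non-integer example take $K=\{(2,\frac13)\}$, so that $g(t)=g(t-3)$ on $x_e+2\Z$. For $(\alpha,\beta)=(3,\frac14)$ and $x=x_e$ we then have $\ell_n(g)=\ell_{n-1}(g)$ for all even $n$. On the three-dimensional space of $3$-periodic sequences the system $G(x)c=0$ reduces to two equations, so $(3,\frac14)\notin\F(g)$, although this point is not in $K^*$. A similar drop of rank underlies Gr\"ochenig's obstructions for partitions of unity \cite{GPU}. Whether Theorem \ref{main} holds for every compact $K\subset\Pi$ remains open.

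\end{document}
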